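\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\zz}{{\overline{z}}}
\newcommand{\DD}{{\overline{D}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sv}{{\mathrm{sv}}}
\newcommand{\sha}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}

\title{Sequential Feynman periods and a Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Schnetz showed that the Feynman periods of sequential graphs are integer combinations of values of single-valued multiple polylogarithms at one, and he determined
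them modulo products. We give a short self-contained proof of this theorem and of his formula for appending an edge to a four-dimensional graphical function.
The analytic part is Green's identity in a half-plane. It needs no prior information on the convergence or the regularity of the Feynman integral.
The algebraic part follows from the equality of holomorphic and antiholomorphic residues and uses no associator.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Feynman periods and graphical functions}
Consider a graph $G$ with two marked vertices 0 and 1, which we place at the origin and at the first unit vector $e_1$ of $\RR^4$. Give every edge $xy$ the
propagator $\|x-y\|^{-2}$ and integrate the product of the propagators over all other vertices with the measure $\dd^4x/\pi^2$. The result is the period $P(G)$.
Periods of this kind enter the beta function of $\phi^4$ theory \cite{BK}, \cite{Census}.

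If a third vertex $z$ is exempt from integration, one obtains the graphical function $f_G(z)$ of O. Schnetz \cite{gf}. It is invariant under rotations about the axis $\RR e_1$.
We identify functions with this invariance with functions on $\CC$ that satisfy $f(z)=f(\zz)$, by sending $x\in\RR^4$ to $x^1+\ii\|(x^2,x^3,x^4)\|$.
All integrands are positive. So all integrals are defined in $[0,\infty]$ and the order of integration is irrelevant.

\subsection{Sequential graphs}
A word $w=a_1\ldots a_k$ in 0,1,2 defines the sequential graph $G_w$. It consists of a path $x_1,\ldots,x_k$ in which $x_i$ is joined to 0 if $a_i=0$, to 1 if $a_i=1$,
and to both if $a_i=2$. An extra edge from $x_k$ to $z$ gives the sequential function $f_w$. With
\begin{equation}\label{Tdef}
(Tf)(z)=\int_{\RR^4}\frac{f(x)}{\|x-z\|^2}\frac{\dd^4x}{\pi^2}
\end{equation}
and $\varphi_0=1/z$, $\varphi_1=1/(z-1)$, $\varphi_2=\varphi_0\varphi_1=\varphi_1-\varphi_0$, these definitions read
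\begin{equation}\label{rec}
f_2=T|\varphi_2|^2,\qquad f_{2wa}=T(|\varphi_a|^2f_{2w}),\qquad P(G_{2w2})=f_{2w0}(1).
\end{equation}
We write $|w|$ for the length of a word and $\widetilde{w}$ for its reverse.

\subsection{Single-valued multiple polylogarithms}
Throughout, $b$ and $c$ are in $\{0,1\}$. The multiple polylogarithms of words in 0,1 are defined by $L_\emptyset=1$ and $\partial_zL_{wb}=L_w/(z-b)$, with regularized
value $L_{wb}(0)=0$. Regularization discards the positive powers of the divergent logarithm. The regularized values $\zeta_w=L_w(1)$ are multiple zeta values (MZVs).
One has $\zeta_0=\zeta_1=0$ and, for $n_r\geq2$,
\begin{equation}\label{mzv}
(-1)^r\zeta_{10^{\{n_1-1\}}\ldots10^{\{n_r-1\}}}=\zeta(n_1,\ldots,n_r)=\sum_{0<k_1<\ldots<k_r}k_1^{-n_1}\cdots k_r^{-n_r},
\end{equation}
where the exponent $\{n\}$ means $n$ repetitions.

Let $\sP$ be the space of those $\CC$-linear combinations of products $L_u(\zz)L_v(z)$ which are single-valued on $\CC\backslash\{0,1\}$. By a theorem of F. Brown \cite{BrSVMP},
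reproved in \S\ref{basis}, it has a basis $P_w$ characterized by $P_\emptyset=1$, $\partial_zP_{wb}=P_w/(z-b)$, and $P_{wb}(0)=0$.
In the index of $P$ or $\zeta$ we read the letter 2 as the formal difference of the letters 1 and 0, and we expand linearly.

We set $F^\ast(z)=F(\zz)$ and call $F$ antisymmetric if $F^\ast=-F$. Single-valued integration is the linear operation given by
$$
\int_0\dd z\,\frac{P_w}{z-b}=P_{wb},\qquad\int_0\dd\zz\;h=\Big(\int_0\dd z\;h^\ast\Big)^\ast,
$$
where $\int_0\dd z$ treats rational functions of $\zz$ as constants. We need three families of $\ZZ$ modules,
$$
H_n=\sum_{|w|=n}\ZZ\,\zeta_w,\qquad R_n=\sum_{|w|=n}\ZZ\,P_w(1),\qquad\sP^\sv_n=\sum_{|w|\leq n}R_{n-|w|}P_w.
$$
The first two are called $\sH(\ZZ)_n$ and $\sH^\sv(\ZZ)_n$ in \cite{gf}.

\subsection{Appending an edge}
Let $G_1$ arise from $G$ by making $z$ an integration vertex and joining it to a new vertex $z$, so that $f_{G_1}=Tf_G$.

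\begin{thm}\label{appendthm}
Suppose that
$$
(z-\zz)f_G(z)=\sum_{b,c}\frac{g_{b,c}(z)}{(z-b)(\zz-c)}\quad\text{with }g_{b,c}\in\sP.
$$
Then $f_{G_1}$ is finite on $\CC\backslash\{0,1\}$ and
\begin{equation}\label{appendeq}
(z-\zz)f_{G_1}=-\frac12\left(\int_0\dd z\int_0\dd\zz+\int_0\dd\zz\int_0\dd z\right)(z-\zz)f_G.
\end{equation}
This function is the only antisymmetric $g\in\sP$ with $-\partial_z\partial_\zz g=(z-\zz)f_G$.
\end{thm}

This is theorem 3.26 of \cite{gf}, except that we do not assume that $f_{G_1}$ converges, is real analytic, or has expansions in Gegenbauer polynomials.

The known proofs derive the differential equation from the integral and then exclude the homogeneous solutions. For this they need to control the unknown function
$f_{G_1}$ in advance. In \cite{gf} this is done for sequential graphs by power counting and by estimates on Gegenbauer series. J. Drummond, who studied these
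integrals independently, reads the required properties off the integral \cite{Drummond}. For general graphs analyticity was proved by M. Golz, E. Panzer, and Schnetz \cite{GPS}.
M. Borinsky and Schnetz established the expansions at $0,1,\infty$, again with Gegenbauer polynomials, together with a uniqueness theorem in even dimensions \cite{BS}.
The recent exposition \cite{Examples} relies on their theorem.

We argue in the opposite direction. One angular integration turns $T$ into the Green's operator of the upper half-plane with Dirichlet boundary condition.
An antisymmetric function vanishes on the boundary, so Green's identity shows that the polylogarithmic solution equals the Feynman integral.
Only the solution has to be estimated, and it grows logarithmically. The tools in this step are classical potential theory.

\subsection{Reduction modulo products}
For elements of $H_n$ we write $\equiv$ for equality modulo the integer span of products $\sum_{0<k<n}H_kH_{n-k}$.
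The main result is the following (corollaries 3.29 and 3.30 and theorem 4.3 in \cite{gf}).

\begin{thm}\label{mainthm}
Let $w$ be any word in $0,1,2$.
\begin{enumerate}
\item The function $f_{2w}$ is finite on $\CC\backslash\{0,1\}$ and $(z-\zz)f_{2w}\in\sP^\sv_{2|w|+2}$.
\item The period $P(G_{2w2})$ is finite and lies in $R_{2|w|+3}\subseteq H_{2|w|+3}$. It satisfies
\begin{equation}\label{maineq}
P(G_{2w2})\equiv2(-1)^{|w|}(\zeta_{\widetilde{w}01w0}-\zeta_{\widetilde{w}10w0}).
\end{equation}
\end{enumerate}
\end{thm}

By (1), theorem \ref{appendthm} applies to every step $f_{2w}\mapsto f_{2wa}$. Hence the sequential functions are characterized by their differential equations,
which is corollary 3.28 of \cite{gf}.

The algebraic part of the original proof starts from Brown's generating series, in which one letter is replaced by a Lie series that solves an equation involving
Drinfeld's associator. It proceeds through the M\"obius transformations of this series and a formula for the commutator of the two integrations in (\ref{appendeq}).
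We use a single fact instead: the differential of a single-valued function has equal holomorphic and antiholomorphic residues.

This fact is known. It appears in \cite{gf} (propositions 2.21 and 2.22) as a consequence of Brown's construction. The idea of building single-valued primitives
from residues, without an associator, is that of Schnetz's commutative hexagon \cite{GSVH}; see also \cite{BPP}. Here we write the residue condition as a triangular
linear system, an infinitesimal form of the monodromy equations in \cite{BrSVMP} and \cite{ZZ}. The system gives the basis $P_w$ together with its reduction modulo products.
The same condition gives the integrality and a recursion for $f_{2w}$ in which the factor $1/2$ of (\ref{appendeq}) does not occur.
Apart from calculus, the proofs of both theorems use only the standard properties of the holomorphic functions $L_w$ that are listed in \S\ref{prelim}.

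\subsection{Zig-zag graphs and generalizations}
By planar duality theorem \ref{mainthm} covers the zig-zag graphs and the families $A$ and $B$ of $\phi^4$ graphs from \cite{gf}, see \S\ref{phi4}.
The zig-zag periods are also known exactly. The formula conjectured by D. Broadhurst and D. Kreimer \cite{BK} was proved by Brown and Schnetz \cite{ZZ} and,
with an operator method, by S. Derkachov, A. Isaev, and L. Shumilov \cite{DIS}. Those proofs do not treat general words, and we do not reprove the exact formula.

\section{Single-valued multiple polylogarithms}
In this section all words are in the letters 0,1.

\subsection{Preliminaries on multiple polylogarithms}\label{prelim}
We take the branch of $L_w$ which is real on the interval $(0,1)$ and let $L_w(\zz)$ be the complex conjugate of $L_w(z)$.
The following facts are classical, see e.g.\ \cite[\S5]{BrM0n} or \cite[\S3]{GSVH}.
\begin{description}
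\item[L1] The $L_w$ are linearly independent over $\CC(z)$. Their $\CC$-span is stable under analytic continuation along loops.
\item[L2] $L_uL_v=L_{u\sha v}$, where $\sha$ is the shuffle product. Hence $\zeta_u\zeta_v=\zeta_{u\sha v}$ and $H_mH_n\subseteq H_{m+n}$.
\item[L3] In each of the local coordinates $t=z$, $1-z$, $1/z$, the function $L_w$ is a polynomial in $\ln t$ whose coefficients are holomorphic at $t=0$.
\end{description}
Let $\sV\supset\sP$ be the algebra of all finite sums
$$
F(z)=\sum_{u,v}F_{u|v}\,L_{\widetilde{u}}(\zz)L_v(z),\qquad F_{u|v}\in\CC.
$$
An analytic identity in $z$ and $\zz$ persists for independent variables. So by {\bf L1} the products in this sum are independent over $\CC(z)\otimes\CC(\zz)$.
We call $|u|+|v|$ the length of the coefficient $F_{u|v}$. The regularized values of $F$ at the ends of $(0,1)$ are
\begin{equation}\label{values}
F(0)=F_{\emptyset|\emptyset},\qquad F(1)=\sum_{u,v}F_{u|v}\,\zeta_{\widetilde{u}}\zeta_v.
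\end{equation}
We have $(F^\ast)_{u|v}=F_{\widetilde{v}|\widetilde{u}}$ and $F^\ast(b)=F(b)$. Define operators on $\sV$ by
$$
(D_bF)_{u|v}=F_{u|vb},\qquad(\DD_bF)_{u|v}=F_{bu|v}.
$$
They satisfy $D_c\DD_b=\DD_bD_c$ and $D_b(F^\ast)=(\DD_bF)^\ast$, and
\begin{equation}\label{dF}
\dd F=\sum_b\left(D_bF\,\frac{\dd z}{z-b}+\DD_bF\,\frac{\dd\zz}{\zz-b}\right).
\end{equation}
By independence (\ref{dF}) determines $D_bF$ and $\DD_bF$ within $\sV$. Hence $D_b$ and $\DD_b$ commute with analytic continuation and preserve $\sP$.

\subsection{A residue criterion}
Let $F\in\sP$, let $t$ be one of the coordinates in {\bf L3}, and put $\ell=\ln|t|^2$. Then $F$ is a polynomial in $\ell$ and $\arg t$ with coefficients that are real analytic at $t=0$.
For fixed $t$ this polynomial in $\arg t$ takes the same value at all choices of the argument, so it is constant. Therefore
\begin{equation}\label{local}
F=\sum_{k=0}^Nh_k(t)\,\ell^k\quad\text{with $h_k$ real analytic at }t=0.
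\end{equation}
For $z\to b$ we get $F=p_F(\ell)+o(1)$ with the polynomial $p_F(\ell)=\sum_kh_k(0)\ell^k$, and $F(b)=p_F(0)$.
Applying $(z-b)\partial_z$ and $(\zz-b)\partial_\zz$ to (\ref{local}) and comparing with (\ref{dF}) gives, at the point $b$,
\begin{equation}\label{pprime}
p_{D_bF}=p_F'=p_{\DD_bF}.
\end{equation}

\begin{lem}\label{reslem}
A function $F\in\sV$ is in $\sP$ if and only if, for $b=0,1$, the functions $D_bF$ and $\DD_bF$ are in $\sP$ and
\begin{equation}\label{res}
(D_bF)(b)=(\DD_bF)(b).
\end{equation}
\end{lem}
\begin{proof}
Necessity of (\ref{res}) follows from (\ref{pprime}). Conversely, the conditions make $\dd F$ a single-valued closed form. Its integral over the circle $|z-b|=\epsilon$ is
$2\pi\ii\,q(\ln\epsilon^2)+o(1)$ with $q=p_{D_bF}-p_{\DD_bF}$. The integral does not depend on $\epsilon$, so $q$ is constant, and $q(0)=0$ by (\ref{res}).
Thus the integrals of $\dd F$ around 0 and 1 vanish and $F$ is single-valued.
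\end{proof}

\subsection{Construction of the basis}\label{basis}
We call $\sum_vF_{\emptyset|v}L_v$ the holomorphic part of $F$.

\begin{prop}\label{basisprop}
An element of $\sP$ is determined by its holomorphic part. For every word $w$ there is a $P_w\in\sP$ with holomorphic part $L_w$. It has the form
\begin{equation}\label{Pform}
P_w(z)=\sum_{uv=w}L_{\widetilde{u}}(\zz)L_v(z)+\sum_{0<|uv|<|w|}\alpha_{u,v}\,L_{\widetilde{u}}(\zz)L_v(z),\qquad\alpha_{u,v}\in H_{|w|-|uv|}.
\end{equation}
\end{prop}
\begin{proof}
Repeated application of the operators $D_c$ and $\DD_c$ to $F\in\sV$ produces the functions $E$ with $E_{s|t}=F_{us|tv}$, where $u,v$ are any words.
By lemma \ref{reslem} and induction on the maximal length of a non-zero coefficient, $F$ is in $\sP$ if and only if all these $E$ satisfy (\ref{res}).
By (\ref{values}) this means that for all $u,v,b$
\begin{equation}\label{slide}
F_{ub|v}=F_{u|bv}+\delta_{b,1}\sum_{|st|>0}\zeta_{\widetilde{s}}\,\zeta_t\,\big(F_{us|t1v}-F_{u1s|tv}\big).
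\end{equation}
Every coefficient outside the holomorphic part is the left hand side of exactly one equation. That equation moves the bar one place to the left, at the cost of longer coefficients.

In particular, the longest non-zero coefficients of $F\in\sP$ satisfy $F_{u|v}=F_{\emptyset|uv}$. So $F\neq0$ has a non-zero holomorphic part.

To construct $F=P_w$ put $F_{\emptyset|v}=\delta_{v,w}$ and let all coefficients of length $>|w|$ be zero. Define the others by (\ref{slide}), in order of decreasing length and,
for each length, moving the bar from left to right. Then all equations hold. In length $|w|$ we find $F_{u|v}=\delta_{uv,w}$, and {\bf L2} gives
$F_{u|v}\in H_{|w|-|uv|}$ at every step.
\end{proof}

So the $P_w$ are a basis of $\sP$. Taking the holomorphic part commutes with $D_b$ and, by {\bf L2}, with products. Hence
\begin{equation}\label{Pprops}
D_bP_{wc}=\delta_{b,c}P_w,\qquad P_{wc}(0)=0,\qquad P_uP_v=P_{u\sha v}.
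\end{equation}
An element of $\sP$ which is annihilated by $D_0$ and $D_1$ is therefore constant, and the $P_w$ are the functions characterized in the introduction.
The last identity gives $R_mR_n\subseteq R_{m+n}$.

\begin{cor}\label{leadcor}
The difference $P_w^\ast-P_{\widetilde{w}}$ is a linear combination of $P_v$ with $|v|<|w|$. We have $R_n\subseteq H_n$, and $P_w(1)\equiv2\zeta_w$ if $|w|$ is odd.
\end{cor}
\begin{proof}
By (\ref{Pform}) the holomorphic part of $P_w^\ast$ is $L_{\widetilde{w}}$ plus terms with shorter words. For $w\neq\emptyset$, evaluation of (\ref{Pform}) at 1 gives $P_w(1)\in H_{|w|}$ and
$P_w(1)\equiv\zeta_w+\zeta_{\widetilde{w}}$. For odd $|w|$ the antipode identity $\sum_{uv=w}(-1)^{|u|}\,\widetilde{u}\sha v=0$ of the shuffle algebra yields
$\zeta_{\widetilde{w}}\equiv\zeta_w$.
\end{proof}

\subsection{Stability of $\sP^\sv_n$ under conjugation}
Set $\sP^\sv_{-1}=0$. For $F\in\sP$, $n\geq0$, and either choice of $b$ we have
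\begin{equation}\label{test}
F\in\sP^\sv_n\quad\Longleftrightarrow\quad D_0F,\,D_1F\in\sP^\sv_{n-1}\ \text{ and }\ F(b)\in R_n.
\end{equation}
Indeed, by (\ref{Pprops}) the condition on $D_0F$ and $D_1F$ says that $F-F(0)\in\sP^\sv_n$. This implies $F(b)-F(0)\in R_n$, because $R_{n-k}R_k\subseteq R_n$.

\begin{lem}\label{stablem}
If $F\in\sP^\sv_n$, then $\DD_bF\in\sP^\sv_{n-1}$ and $F^\ast\in\sP^\sv_n$.
\end{lem}
\begin{proof}
We use induction on $n$, starting from $\sP^\sv_0=\ZZ$. For $n\geq1$ the induction hypothesis gives $D_c\DD_bF=\DD_bD_cF\in\sP^\sv_{n-2}$.
By (\ref{res}) we have $(\DD_bF)(b)=(D_bF)(b)\in R_{n-1}$. So (\ref{test}) at the point $b$ shows that $\DD_bF\in\sP^\sv_{n-1}$.
Now $D_b(F^\ast)=(\DD_bF)^\ast\in\sP^\sv_{n-1}$ by induction, and $F^\ast(0)=F(0)\in R_n$. By (\ref{test}) we get $F^\ast\in\sP^\sv_n$.
\end{proof}

\section{Graphical functions}
\subsection{Reduction to the half-plane}
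An antisymmetric $g\in\sP$ is real analytic and vanishes on $\RR\backslash\{0,1\}$. Hence $g/(z-\zz)$ extends continuously to $\CC\backslash\{0,1\}$.

\begin{prop}\label{greenprop}
Let $g\in\sP$ be antisymmetric and suppose that $f=-(\partial_z\partial_\zz g)/(z-\zz)$ is non-negative. Then
\begin{equation}\label{greeneq}
Tf=\frac{g}{z-\zz}\quad\text{on }\CC\backslash\{0,1\}.
\end{equation}
If the right hand side has a limit for $z\to1$, then this limit is $(Tf)(1)$.
\end{prop}
\begin{proof}
First let $z=x+\ii y$ be in the upper half-plane $\HH$. In (\ref{Tdef}) we use spherical coordinates for the three directions orthogonal to $e_1$.
The points of $\RR^4$ over $\xi=s+\ii r\in\HH$ form a two-sphere of radius $r$, and the integral of the propagator over this sphere is
$$
\int_{-1}^1\frac{2\pi r^2\,\dd\tau}{(s-x)^2+r^2+y^2-2ry\tau}=\frac{\pi r}{y}K(\xi),\qquad K(\xi)=\ln\left|\frac{\xi-\zz}{\xi-z}\right|^2.
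$$
With the Laplacian $\Delta=4\partial_\xi\partial_{\overline{\xi}}$ of the plane we obtain
\begin{equation}\label{half}
(Tf)(z)=\frac{1}{\pi y}\int_\HH Krf\,\dd^2\xi=\int_\HH\frac{-K\Delta g}{4\pi(z-\zz)}\,\dd^2\xi.
\end{equation}
The integrand is non-negative.

Let $\HH_\epsilon$ be the part of $\HH$ where $|\xi|>\epsilon$, $|\xi-1|>\epsilon$, and $|\xi|<1/\epsilon$. On $\HH$ we have $\Delta K=-4\pi\delta_z$. For small $\epsilon$ Green's identity gives
$$
\int_{\HH_\epsilon}K\Delta g\,\dd^2\xi+4\pi g(z)=\int_{\partial\HH_\epsilon}(K\partial_ng-g\,\partial_nK)\,|\dd\xi|.
$$
On the real axis both $K$ and $g$ vanish. The rest of the boundary consists of the half-circles $|t|=\epsilon$ in the coordinates $t=\xi$, $1-\xi$, $1/\xi$.
The boundary integral is conformally invariant, so we can estimate it in the coordinate $t$. The function $K$ is smooth and zero at $t=0$, hence $K=O(\epsilon)$ and $\partial_nK=O(1)$.
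From (\ref{local}) we have $g=O(|\ln\epsilon|^N)$ and $\partial_ng=O(\epsilon^{-1}|\ln\epsilon|^N)$. The half-circles have length $\pi\epsilon$ and thus contribute $O(\epsilon|\ln\epsilon|^N)$.
By monotone convergence the integral (\ref{half}) is finite and equals $g(z)/(z-\zz)$. This proves (\ref{greeneq}) off the axis.

Now let $z_0$ be a point of the axis $\RR e_1$. By Newton's shell theorem the mean of $\|x-z\|^{-2}$ over the three-sphere $\|z-z_0\|=\epsilon$ is $\max\{\epsilon,\|x-z_0\|\}^{-2}$ for $x\in\RR^4$.
This increases to $\|x-z_0\|^{-2}$ as $\epsilon\to0$. So, again by monotone convergence, $(Tf)(z_0)$ is the limit of the means of $Tf$ over these spheres.
On each sphere $Tf=g/(z-\zz)$ almost everywhere. Hence $(Tf)(z_0)=\lim_{z\to z_0}g/(z-\zz)$ whenever the limit exists.
\end{proof}

\subsection{Appending an edge}
\begin{proof}[Proof of theorem \ref{appendthm}]
The function $h=(z-\zz)f_G$ is antisymmetric. By the assumption on its form, $U=\int_0\dd z\int_0\dd\zz\,h$ is in $\sP$. It satisfies $\partial_z\partial_\zz U=h$ and
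$U^\ast=-\int_0\dd\zz\int_0\dd z\,h$. So the right hand side of (\ref{appendeq}) is $(U^\ast-U)/2$, which is an antisymmetric solution $g\in\sP$ of $-\partial_z\partial_\zz g=h$.
Since $f_G\geq0$, proposition \ref{greenprop} shows that every such solution equals $(z-\zz)Tf_G=(z-\zz)f_{G_1}$.
\end{proof}

\section{Sequential functions and $\phi^4$ periods}
\subsection{The recursion}
For sequential functions one step of (\ref{rec}) consists of an integration, a conjugation, and a second integration.

\begin{lem}\label{steplem}
Let $g\in\sP^\sv_n$ be antisymmetric and $a\in\{0,1,2\}$. Write $\varphi_a=\sum_b\rho_b/(z-b)$ with $\rho_b\in\{0,\pm1\}$ and define
\begin{equation}\label{step}
J=\int_0\dd z\,\varphi_a\,g,\qquad\widehat{g}=\sum_b\rho_b\int_0\dd z\,\frac{J^\ast-J(b)}{z-b}.
\end{equation}
Then $\widehat{g}$ is an antisymmetric element of $\sP^\sv_{n+2}$ and $-\partial_z\partial_\zz\widehat{g}=|\varphi_a|^2g$.
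\end{lem}
\begin{proof}
Integration appends a letter, so $J\in\sP^\sv_{n+1}$ and $J(b)\in R_{n+1}$. By lemma \ref{stablem} we have $J^\ast\in\sP^\sv_{n+1}$, hence $\widehat{g}\in\sP^\sv_{n+2}$.
The differential equation follows from
$$
D_c\DD_b\widehat{g}=\DD_bD_c\widehat{g}=\rho_c(D_bJ)^\ast=-\rho_b\rho_c\,g.
$$
The same identity shows that $\DD_b\widehat{g}+\rho_b(J-J(b))$ is annihilated by $D_0$ and $D_1$, so it is constant. By (\ref{res}) its value at $b$ is
$(D_b\widehat{g})(b)=\rho_b(J^\ast(b)-J(b))=0$. Applying $\ast$ we get $D_b(\widehat{g}^\ast+\widehat{g})=0$ for $b=0,1$.
Because $\widehat{g}(0)=0$, it follows that $\widehat{g}^\ast=-\widehat{g}$.
\end{proof}

\subsection{Reduction modulo products}
\begin{proof}[Proof of theorem \ref{mainthm}]
Put $g_{2w}=(z-\zz)f_{2w}$ and $n=2|w|+2$. We prove (1) by induction on $|w|$, together with
\begin{equation}\label{lead}
g_{2w}=P_\gamma+\ldots,\qquad\gamma=(-1)^{|w|}(\widetilde{w}01w-\widetilde{w}10w),
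\end{equation}
where dots stand for linear combinations of basis elements with shorter words.

Since $H_1=0$, the second sum in (\ref{Pform}) is absent for words of length at most two. Hence $P_{01}-P_{10}$ is antisymmetric and
$$
-\partial_z\partial_\zz(P_{01}-P_{10})=\frac{1}{z(\zz-1)}-\frac{1}{\zz(z-1)}=(z-\zz)|\varphi_2|^2.
$$
Proposition \ref{greenprop} gives $g_2=P_{01}-P_{10}$.

For the induction step apply lemma \ref{steplem} to $g=g_{2w}$. Because $|\varphi_a|^2f_{2w}\geq0$, proposition \ref{greenprop} and (\ref{rec}) show that $f_{2wa}$ is finite and
$g_{2wa}=\widehat{g}\in\sP^\sv_{n+2}$. Corollary \ref{leadcor} and $\widetilde{\gamma}=-\gamma$ give
$$
J=P_{\gamma a}+\ldots,\qquad J^\ast=-P_{a\gamma}+\ldots,\qquad\widehat{g}=-P_{a\gamma a}+\ldots,
$$
which is (\ref{lead}) for the word $wa$.

For (2) we take $a=0$. By (\ref{step}) and antisymmetry,
$$
\dd g_{2w0}=J^\ast\,\frac{\dd z}{z}-J\,\frac{\dd\zz}{\zz},\qquad J=\int_0\dd z\,\frac{g_{2w}}{z}.
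$$
Since $D_1J=0$, equation (\ref{pprime}) shows that $J$, and hence $J^\ast$, tends to $J(1)$ as $z\to1$. So the gradient of $g_{2w0}-(z-\zz)J(1)$ tends to zero.
This function vanishes on the real axis, which can be reached from $z$ along a circular arc with center 1 and length at most $|z-\zz|$.
Therefore $g_{2w0}/(z-\zz)\to J(1)$. From proposition \ref{greenprop} and (\ref{rec}) we conclude that
\begin{equation}\label{period}
P(G_{2w2})=J(1)=\sum_u\beta_uP_{u0}(1),\qquad\text{where }g_{2w}=\sum_{|u|\leq n}\beta_uP_u.
\end{equation}
By (1) we have $\beta_u\in R_{n-|u|}$, so the period is in $R_{n+1}$. By corollary \ref{leadcor} the terms with $|u|<n$ are products in $H_{n-|u|}H_{|u|+1}$.
By (\ref{lead}) the remaining terms add up to $P_{\gamma0}(1)$, and $P_{\gamma0}(1)\equiv2\zeta_{\gamma0}$ because $n+1$ is odd. This is (\ref{maineq}).
\end{proof}

\begin{ex}
In weight three all products vanish. With $\zeta_{100}=-\zeta(3)$ and $\zeta_{010}+2\zeta_{100}=\zeta_0\zeta_{10}=0$ we find $P(G_{22})=2(\zeta_{010}-\zeta_{100})=6\zeta(3)$,
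the well-known period of the wheel with three spokes.
\end{ex}

\subsection{$\phi^4$ periods}\label{phi4}
The passage to $\phi^4$ theory is the same as in \cite{gf}. It uses the Fourier identity: a planar primitive logarithmically divergent graph and its planar dual have equal periods
\cite{BK}, \cite[\S2.7]{Census}.

The zig-zag graph $Z_n$ is a strip of $n-1$ triangles whose two end vertices are joined by a further edge. Call its two remaining faces 0 and 1. The first and the last triangle border on
both faces, while the others border on 0 and 1 in turn. So the dual is $G_{2w2}$ with $w$ alternating in 0,1 and of length $n-3$, together with an edge 01 of propagator one.

The graphs $A_{m,n}$ and $B_{m,n}$ are by definition the duals of $G_{2u2v2}$, where $u$ and $v$ are alternating words in 0,1 of lengths $m$ and $n$.
The type is $A$ if the two neighbors of the middle 2 differ and $B$ if they agree.

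\begin{cor}
The periods of $A_{m,n}$ and $B_{m,n}$ are in $R_{2m+2n+5}$ and satisfy (\ref{maineq}) with $w=u2v$. The period of $Z_n$, $n\geq3$, is in $R_{2n-3}$, and
\begin{align*}
P(Z_{2m+3})&\equiv2\zeta(2^{\{m\}},3,2^{\{m\}})-2\zeta(2^{\{m-1\}},3,2^{\{m+1\}})&&(m\geq1),\\
P(Z_{2m+4})&\equiv2\zeta(2^{\{m\}},3,2^{\{m+1\}})-2\zeta(2^{\{m+1\}},3,2^{\{m\}})&&(m\geq0).
\end{align*}
\end{cor}
\begin{proof}
Apply theorem \ref{mainthm}. For the first formula take $w=(01)^{\{m\}}$. The two words in (\ref{maineq}) are $(10)^{\{m\}}0(10)^{\{m+1\}}$ and $(10)^{\{m+1\}}0(10)^{\{m\}}$, and we use (\ref{mzv}).
For the second take $w=(10)^{\{m\}}1$, which gives the words $(10)^{\{m+1\}}1(10)^{\{m+1\}}$ and $(10)^{\{m\}}1(10)^{\{m+2\}}$.
The substitution $z\mapsto1-z$ in their iterated integrals reverses each word, exchanges 0 and 1, and produces a minus sign because the length is odd. Then (\ref{mzv}) applies again.
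\end{proof}

\end{document}
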